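\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cO}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\PGL}{PGL}

\title[Large families without periodic curves]{Large Families of Rational Surface Automorphisms without Periodic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that positive entropy automorphisms of rational surfaces without periodic curves occur in families of arbitrarily large dimension. For every \(N \geq 10\) we construct such an automorphism on a blow-up of \(\P^2\) at \(N\) points. It is defined over \(\Q\), and it moves in a family of dimension at least \(N-4\), or \(N-3\) if \(N\) is odd, in which no member has a periodic curve. The examples are products of two de Jonqui\`eres involutions when \(N \geq 13\), and of two Bertini involutions otherwise.
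\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a smooth complex projective surface, and write \(N^1(X)\) for its real N\'eron--Severi space. By the work of Gromov and Yomdin, an automorphism \(\phi\) of \(X\) has positive entropy exactly when \(\phi^\ast\) has an eigenvalue \(\lambda>1\) on \(N^1(X)\). A rational surface with such an automorphism is a blow-up of \(\P^2\) at \(N \geq 10\) points, where infinitely near points are allowed; see~\cite{mcmullen}.

Most constructions on rational surfaces start from an invariant curve, and Gizatullin, Harbourne and McMullen asked whether a pluri-anticanonical curve is always present. Bedford and Kim found automorphisms with no periodic curves at all, for finitely many parameter values with \(N=14\)~\cite[Theorem 4.2]{bknocurves}. Lesieutre's tri-Coble surfaces~\cite{lesieutre} give examples with \(N=12\) which are defined over \(\Q\) and move in a family of positive dimension. Families of arbitrarily large dimension were also constructed by Bedford and Kim~\cite{bkfamilies}, but all of those maps have invariant curves. We know of no earlier families of unbounded dimension without periodic curves, and the purpose of this note is to construct some.

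As in~\cite{lesieutre}, we arrange for several birational involutions to become regular on a single blow-up. The main change is to use de Jonqui\`eres involutions whose fixed curves have large genus. Products of de Jonqui\`eres involutions of small genus are familiar from the QRT maps~\cite{qrt} and from Blanc's examples~\cite{blanc}, both of which preserve a genus \(1\) curve. In large genus, the surfaces carrying such an involution have codimension only about \(N/2\) among the \(2N-8\) moduli of \(X\). Two such loci, once they meet, must therefore meet in dimension about \(N\). The work lies in finding one point of the intersection at which there are no periodic curves.

The simplest case can be described quickly. Fix \(j \geq 1\), and build a surface \(X\) as follows.

\begin{enumerate}
\item Choose general ternary quadratic forms \(Q_0,Q_1,Q_2\), put \(Q_x = Q_0+2xQ_1+x^2Q_2\), and let \(Y \subset \P^1 \times \P^2\) be the surface \(Q_x(z)=0\).
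\item Choose a general morphism \(p\) of degree \(j\) from \(\P^1\) onto the conic \(Q_1=0\).
\item Let \(X\) be the blow-up of \(Y\) at its \(4j+2\) points of the form \((x,p(x))\).
\end{enumerate}

The automorphism is assembled from the two projections of \(Y\).

\begin{enumerate}
\setcounter{enumi}{3}
\item Let \(\tau\) be the covering involution of the double cover \(Y \to \P^2\).
\item Let \(\sigma_p(x,z) = (x,z')\), where the line through \(p(x)\) and \(z\) meets the conic \(Q_x=0\) again at \(z'\).
\item Put \(p'(x)=p(-x)\) and \(\phi = \sigma_p \circ \tau \circ \sigma_{p'} \circ \tau\).
\end{enumerate}

\begin{theorem}
\label{explicit}
The surface \(X\) is a blow-up of \(\P^2\) at \(4j+9\) points, and \(\phi\) lifts to a positive entropy automorphism of \(X\) with no periodic curves. These surfaces depend on \(2j+9\) moduli, and the pairs \((X,\phi)\) defined over \(\Q\) are Zariski dense in the family.
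\end{theorem}

Variants of this construction, followed by a deformation, give larger families and reach every possible \(N\). We say that \((X,\phi)\) \emph{moves in a family of dimension \(d\)} if \(\phi\) extends to the fibers over an irreducible \(d\)-dimensional germ in the Kuranishi space of \(X\). Thus \(d\) counts moduli of the surfaces themselves, in the sense of Grivaux~\cite{grivaux}. Our main result is the following.

\begin{theorem}
\label{main}
For every \(N \geq 10\) there are a blow-up \(X\) of \(\P^2\) at \(N\) points and a positive entropy automorphism \(\phi\) of \(X\), both defined over \(\Q\), such that \((X,\phi)\) moves in a family of dimension at least
\[
d(N) = \begin{cases} 8 & \text{if } N=10,\\ N-3 & \text{if \(N\) is odd},\\ N-4 & \text{if \(N \geq 12\) is even.}\end{cases}
\]
No member of the family has a periodic curve or a pseudoeffective anticanonical class.
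\end{theorem}

The range of \(N\) is optimal. So is the linear order of growth of \(d(N)\), since no family has dimension greater than \(2N-8\). We do not determine the exact maximum; see Question~\ref{q}.

\section{Conic bundles and de Jonqui\`eres involutions}
\label{conics}

The geometry in this section is largely classical; see~\cite{bb} and \cite[Chapters 7 and 8]{dolgachev}. Polynomials in \(x\) are regarded as binary forms of the indicated degree, so that for instance \(Q_\infty=Q_2\). We write \(Q(\cdot,\cdot)\) for the symmetric bilinear form with \(Q(z,z)=Q(z)\).

Suppose that \(Q_0,Q_1,Q_2\) have no common zero and that
\[
Y = \set{(x,z) \in \P^1 \times \P^2 : Q_x(z) = Q_0(z)+2xQ_1(z)+x^2Q_2(z)=0}
\]
is smooth. We then call the triple \((Q_0,Q_1,Q_2)\) \emph{nondegenerate}. The map \(Y \to \P^2\) is a finite double cover, and the pullback \(h\) of a line is \(-K_Y\). Hence \(Y\) is a del Pezzo surface of degree \(2\), and the covering involution \(\tau\) is its Geiser involution. A point \((x,z)\) with \(x \neq \infty\) lies on \(Y\) and is fixed by \(\tau\) if and only if
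\begin{equation}
\label{geiserfixed}
Q_0(z)+xQ_1(z) = Q_1(z)+xQ_2(z)=0.
\end{equation}
The projection \(Y \to \P^1\) is a conic bundle with six singular fibers, each a pair of distinct lines. Its fiber class \(F\) satisfies \(\tau^\ast F = 2h-F\) and \(F \cdot \tau^\ast F=4\). We keep the same notation for pullbacks of classes to blow-ups.

\begin{definition}
A \emph{center curve of degree \(e\)} for \(Y\) is a morphism \(p : \P^1 \to \P^2\), given by forms of degree \(e\), such that:
\begin{enumerate}
\item[(C1)] the form \(\Delta_p(x) = Q_x(p(x))\) has \(2e+2\) distinct roots;
\item[(C2)] the conic \(Q_x\) is smooth at each of these roots;
\item[(C3)] the image of \(p\) is not contained in a line.
\end{enumerate}
We put \(Z_p = \set{(x,p(x)) : \Delta_p(x)=0}\) and \(Y_p = \Bl_{Z_p} Y\).
\end{definition}

The surface \(Y_p\) is a blow-up of \(\P^2\) at \(2e+9\) points. Reflection of the conic \(Q_x\) from the point \(p(x)\) defines the de Jonqui\`eres involution
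\[
\sigma_p(x,z) = \bigl(x,\ \Delta_p(x)\, z - 2Q_x(p(x),z)\, p(x)\bigr).
\]

\begin{lemma}
\label{dejonq}
The map \(\sigma_p\) lifts to a biregular involution of \(Y_p\). The classes it fixes in \(N^1(Y_p)\) are spanned by \(K_{Y_p}\) and \(F\). Its fixed locus is a smooth curve \(H\) of genus \(e+3\), with \(H^2=2e+8\).
\end{lemma}

\begin{proof}
Where \(\Delta_p(x) \neq 0\), the formula is a linear reflection preserving \(Q_x\), so \(\sigma_p\) is regular. It fixes the points of the conic with \(Q_x(p(x),z)=0\). If \(Q_x = \ell_1\ell_2\) is singular, this polar line is \(\ell_1(p(x))\ell_2+\ell_2(p(x))\ell_1=0\), which is not a component. The reflection then exchanges the two lines and fixes only their common point.

Near a root of \(\Delta_p\), use (C2) to trivialize the conic bundle analytically, with fiber coordinate \(y\). Points of the plane correspond to binary quadrics in \(y\), and the reflection from a point fixes the roots of its quadric. By (C1), completing the square turns the quadric of \(p(x)\) into \(y^2-u\), where \(u\) is a local coordinate on the base. Thus \(\sigma_p(u,y) = (u,u/y)\). The blow-up of \((0,0)\) is the surface \(u = yy'\) in the product of the disc with \(\P^1 \times \P^1\), and there \(\sigma_p\) exchanges \(y\) and \(y'\). Once again it is regular, exchanges the components of the fiber, and fixes only their common point.

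The space \(N^1(Y_p)\) is spanned by \(K=K_{Y_p}\), \(F\), and the differences of the components of the \(2e+8\) singular fibers. These differences change sign under \(\sigma_p\), which gives the fixed classes. The fixed locus \(H\) is smooth, and it has two points on each smooth fiber and one on each singular fiber. So it is a double cover of \(\P^1\) with \(2e+8\) branch points, of genus \(e+3\). Writing \(H = -K+bF\), adjunction gives \(2e+4 = H \cdot bF = 2b\). Hence \(H^2 = K^2+4b = -2e+4(e+2)\).
\end{proof}

\begin{lemma}
\label{notpsef}
The class \(-K_{Y_p}\) is not pseudoeffective.
\end{lemma}

\begin{proof}
Let \(\pi : Y_p \to \Sigma\) be the quotient by \(\sigma_p\). By Lemma~\ref{dejonq}, \(\Sigma\) is smooth of Picard rank \(2\), and it is ruled over \(\P^1\). It is therefore a Hirzebruch surface. Let \(F_\Sigma\) be a fiber and \(M\) a section with \(M^2 \leq 0\). Then \(\pi^\ast M = -K_{Y_p}+bF\), where \(b\) is an integer because \(Y_p \to \P^1\) has a section.

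If \(b \leq 0\), then \(-K_{Y_p}\) is effective, so some nonzero linear form \(\ell\) vanishes at \(p(x)\) for every root \(x\) of \(\Delta_p\). The form \(\ell(p(x))\) has degree \(e\) and \(2e+2\) roots, contradicting (C3). Hence \(b>0\). The class \(M-(M^2)F_\Sigma\) is nef and has intersection \(-b\) with \(M-bF_\Sigma\). Its pullback is a nef class which is negative on \(-K_{Y_p} = \pi^\ast(M-bF_\Sigma)\).
\end{proof}

\section{No periodic curves}

Let \(\phi\) be a positive entropy automorphism of a rational surface \(X\). The eigenvalues \(\lambda\) and \(\lambda^{-1}\) of \(\phi^\ast\) are simple, and they have nef isotropic eigenvectors \(\theta_+\) and \(\theta_-\) with \(\theta_+ \cdot \theta_->0\)~\cite{cantat}. Any periodic class is orthogonal to both. The first lemma is well known (see~\cite{cantat,kawaguchi}).

\begin{lemma}
\label{ample}
The automorphism \(\phi\) has no periodic curves if and only if \(\theta_++\theta_-\) is ample. In this case \(-K_X\) is not pseudoeffective.
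\end{lemma}

\begin{proof}
The class \(\theta_++\theta_-\) is nef with positive square, so only finitely many irreducible curves are orthogonal to it. These are the curves orthogonal to both \(\theta_+\) and \(\theta_-\), and \(\phi\) permutes them. They are thus exactly the periodic curves. The equivalence now follows from the Nakai--Moishezon criterion for real classes~\cite{cp}. Finally, \(-K_X\) is nonzero and orthogonal to \(\theta_++\theta_-\), while a nonzero pseudoeffective class is positive on every ample class.
\end{proof}

The next criterion adapts the argument used for tri-Coble surfaces in~\cite{lesieutre}.

\begin{lemma}
\label{dihedral}
Let \(\sigma\) and \(\sigma'\) be involutions of a rational surface \(X\). Suppose that \(-K_X\) is not pseudoeffective, and that every class fixed by both involutions is a multiple of \(K_X\). Then \(\phi = \sigma \circ \sigma'\) has positive entropy and no periodic curves.
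\end{lemma}

\begin{proof}
Suppose that \(\phi^\ast\) fixes a nonzero pseudoeffective class \(D\). Then \(\sigma^\ast D = \sigma'^\ast D\), so \(D+\sigma^\ast D\) is a nonzero pseudoeffective class fixed by both involutions. This is impossible, since neither \(K_X\) nor \(-K_X\) is pseudoeffective.

The sum of the orbit of a periodic curve would be such a class \(D\). If the spectral radius of \(\phi^\ast\) were \(1\), the Perron--Frobenius theorem for the nef cone would provide one as well.
\end{proof}

\section{Deforming a pair of involutions}

All of our surfaces are blow-ups of del Pezzo surfaces of degree \(1\) or \(2\). They satisfy \(H^0(X,T_X)=H^2(X,T_X)=0\), so the Kuranishi family is universal and its base \(\mathcal B\) is smooth, of dimension \(h^1(X,T_X)=2N-8\). The automorphisms of \(X\) act on this family, and each one extends to the fibers over its fixed locus in \(\mathcal B\)~\cite[\S\S 2--3]{grivaux}.

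For an involution \(\sigma\), let \(t(\sigma)\) be its trace on \(H^1(X,T_X)\). We find fixed points of a product of two involutions of \(\mathcal B\) by intersecting their fixed loci, a standard device in reversible dynamics~\cite{devaney}.

\begin{proposition}
\label{deform}
Suppose that \(\sigma\) and \(\sigma'\) are involutions of \(X\), and that \(\phi=\sigma \circ \sigma'\) has positive entropy and no periodic curves. Then \((X,\phi)\) moves in a family of dimension at least \((t(\sigma)+t(\sigma'))/2\). Every member has positive entropy, no periodic curves, and non-pseudoeffective anticanonical class.
\end{proposition}

\begin{proof}
An involution of a smooth germ is linearizable, so the fixed locus \(\mathcal B^\sigma\) is smooth of dimension \((\dim \mathcal B+t(\sigma))/2\), and similarly for \(\sigma'\). Both loci contain the origin. Every component of their intersection therefore has dimension at least \((t(\sigma)+t(\sigma'))/2\), and \(\phi\) extends over it.

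The Picard groups of the fibers are identified with \(H^2(X,\mathbb Z)\), and the action of \(\phi\) on them is constant. By Lemma~\ref{ample}, \(\theta_++\theta_-\) is a positive combination of finitely many ample line bundles on \(X\). These stay ample on nearby fibers, and we apply Lemma~\ref{ample} again.
\end{proof}

\begin{lemma}
\label{traces}
The involution \(\sigma_p\) of \(Y_p\) has \(t(\sigma_p) = 2e+6\). The Bertini involution \(\beta\) of a del Pezzo surface of degree \(1\) has \(t(\beta)=8\). Neither value changes when distinct points of the fixed curve are blown up.
\end{lemma}

\begin{proof}
Suppose that the fixed locus of \(\sigma\) consists of \(k\) isolated points and a curve \(H\) of genus \(g\). We apply the holomorphic Lefschetz formula~\cite{as} to \(T_X\). Each isolated point contributes \(-2/4\). If \(a\) and \(n\) are the Chern classes of the tangent and normal bundles of \(H\), then \(H\) contributes
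\[
\int_H \frac{\exp(a)-\exp(n)}{1+\exp(-n)} \operatorname{td}(H) = \frac{2-2g-H^2}{2}.
\]
The sum of the contributions is \(-t(\sigma)\), so
\[
t(\sigma) = \tfrac12\bigl(k+2g-2+H^2\bigr).
\]
The triple \((k,g,H^2)\) is \((0,e+3,2e+8)\) for \(\sigma_p\) and \((1,4,9)\) for \(\beta\). Blowing up a point of \(H\) raises \(k\) by one and lowers \(H^2\) by one.
\end{proof}

\section{The existence of examples with \(N \geq 13\)}
\label{existence}

We now look for center curves compatible with the Geiser involution, so that conjugation by \(\tau\) produces a second de Jonqui\`eres involution. Each general choice below is made in a nonempty open subset of a variety with dense rational points, so everything can be done over \(\Q\). The set \(Z_p\) is then defined over \(\Q\), although its individual points need not be.

\begin{proof}[Proof of Theorem~\ref{explicit}]
A general triple is nondegenerate, and the conic \(C = \set{Q_1=0}\) is smooth. The roots of \(\Delta_p\) correspond to the intersections of the graph of \(p\) with
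\[
\Gamma = \set{(x,z) \in \P^1 \times C : Q_0(z)+x^2Q_2(z)=0}.
\]
This curve has no component \(\P^1 \times \set{z}\) and has two distinct points over a general \(z \in C\), so it is reduced. It has no component \(\set{x} \times C\), as the \(Q_i\) are linearly independent. The graphs of maps of degree \(j\) are the irreducible members of a very ample linear system on \(\P^1 \times C\). A general graph is therefore transverse to \(\Gamma\), and misses the finitely many points of \(\Gamma\) at which \(Q_x\) or \(Q_{-x}\) is singular. Since \(\Delta_{p'}(x) = \Delta_p(-x)\), both \(p\) and \(p'\) are center curves of degree \(e=2j\).

On \(\Gamma\) we have \(\tau(x,z) = (-x,z)\). Thus \(\tau(Z_p) = Z_{p'}\), and \(\tau\) lifts to an isomorphism from \(X=Y_p\) to \(Y_{p'}\). It follows that \(\sigma = \sigma_p\) and \(\sigma' = \tau\sigma_{p'}\tau\) are both biregular on \(X\). By Lemma~\ref{dejonq}, their fixed classes are spanned by \(K_X, F\) and by \(K_X, 2h-F\) respectively. The classes \(K_X\), \(F\) and \(h\) are independent, so Lemmas~\ref{notpsef} and~\ref{dihedral} show that \(\phi\) has positive entropy and no periodic curves.

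The data \(([Q_0:Q_1:Q_2],p)\) form an irreducible variety of dimension \(17+(2j+1)\). It is unirational over \(\Q\), as one sees by writing \(C\) as a projective image of a fixed parametrized conic. This gives the density statement.

It remains to count moduli. A given \(X\) has only countably many contractions to a surface \(Y\) with a chosen conic bundle. Such a choice determines \(Z_p \subset Y \subset \P^1 \times \P^2\) up to \(\PGL_2 \times \PGL_3\). The image of \(Z_p\) in \(\P^2\) has at least five points: for \(j=1\) the map \(p\) is injective, and for \(j \geq 2\) the set \(Z_p\) has at least ten points. So it determines \(C\). In the net of conics, \(Q_1\) is the intersection of the tangent lines to the curve \(x \mapsto Q_x\) at \(0\) and \(\infty\), so \(C\) determines the pair \(\set{0,\infty}\). Lastly \(Z_p\) determines \(p\), since two distinct graphs meet in at most \(2j\) points. Each isomorphism class is thus a countable union of orbits of the \(9\)-dimensional group \(\mathbb G_m \times \PGL_3\), which acts with finite stabilizers. This leaves \(2j+9\) moduli.
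\end{proof}

\begin{remark}
The classes \(A=-K_X+eF\) and \(A'=-K_X+e(2h-F)\) are orthogonal to \(K_X\), with \(A^2=A'^2=2e\) and \(A \cdot A' = 2e(2e+1)\). The involutions act as reflections on the plane they span, and one finds \(\lambda+\lambda^{-1} = 4(2e+1)^2-2\). For \(j=1\) we get an \(11\)-dimensional family with \(N=13\) and \(\lambda = 49+20\sqrt6\).
\end{remark}

For the other values of \(N\) we choose \(p\) first, as a section of an auxiliary conic bundle, and fit \(Y\) to it afterwards. The following observation supplies the sections.

\begin{lemma}
\label{sections}
Let \(M\) be a section of a conic bundle on a smooth rational surface, with fiber class \(F\). If \(M^2 \geq -1\) and \(i \geq 1\), then a general member of \(\abs{M+iF}\) is a section.
\end{lemma}

\begin{proof}
Any base point lies on \(M\). Since \(H^1(\cO(iF))=0\), the system restricts on \(M\) to the complete system of degree \(M^2+i \geq 0\), so there are no base points. As \((M+iF)^2>0\), a general member is smooth and connected. It meets \(F\) once.
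\end{proof}

\begin{proposition}
\label{odd}
For every \(e \geq 3\) there are a nondegenerate triple and a center curve \(p\) of degree \(e\), defined over \(\Q\), such that \(\tau(Z_p)=Z_p\).
\end{proposition}

\begin{proof}
Let \(Y'\) be the blow-up of a plane at seven general points \(a_1,\ldots,a_7\), with Geiser involution \(\tau'\). The pencil of lines through \(a_1\) and the anticanonical map embed \(Y'\) in \(\P^1 \times \P^2\) as a surface of the kind considered in \S\ref{conics}.

Choose a general point \(y \in Y'\). Every conic bundle class on \(Y'\) meets its \(\tau'\)-image in degree \(4\), so for each conic bundle the images of \(y\) and \(\tau'(y)\) form a general point of \(\P^1 \times \P^1\). In particular \(y\) and \(\tau'(y)\) are not collinear with any \(a_i\). Choose the coordinate \(x\) so that \(y=(0,q)\) and \(\tau'(y) = (\infty,q)\), and write the equation of \(Y'\) as
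\[
R_0+xR_1+x^2R_2=0.
\]
Here \(R_0\) and \(R_2\) are general fibers and \(R_1\) is a general conic of the net, so all three are smooth. They have no common zero, and \(R_0(q)=R_2(q)=0\).

The line through \(y\) and \(\tau'(y)\), and a general conic through these points and \(a_1,a_2\), are sections of anticanonical degrees \(3\) and \(4\). On the blow-up of \(Y'\) at \(y\) and \(\tau'(y)\), they have squares \(-1\) and \(0\). Lemma~\ref{sections} therefore gives a section of \(Y'\) through both points of any degree \(e \geq 3\). It is the graph of a map \(p\) of degree \(e\) with \(p(0)=p(\infty)=q\). Condition (C3) holds, because the preimage of a line in \(Y'\) has anticanonical degree \(2\).

For a constant \(c\), set
\[
(Q_0,Q_1,Q_2) = \bigl(c(1+c)R_0,\ cR_1,\ (1+c)R_2\bigr).
\]
This triple defines \(Y'\) when \(c=1\), so it is nondegenerate for general \(c\). Regard \(u = R_0(p(x))\) and \(v=x^2R_2(p(x))\) as forms of degree \(2e+2\). Their sum is \(-xR_1(p(x))\), which has simple zeros at \(0\) and \(\infty\) since \(R_1(q) \neq 0\). As \(v\) has a multiple zero at \(0\) and \(u\) has one at \(\infty\), the zero of \(u\) at \(0\) and the zero of \(v\) at \(\infty\) are simple. The forms \(u\) and \(v\) have no other common zero. So \(\gamma=v/u\) is a nonconstant function with \(\gamma(0)=0\) and \(\gamma(\infty)=\infty\). Substituting gives
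\[
Q_0(p)+xQ_1(p) = c(cu-v), \qquad x\bigl(Q_1(p)+xQ_2(p)\bigr) = -(cu-v),
\]
and hence \(\Delta_p = (c-1)(cu-v)\).

For general \(c\), the roots of \(\Delta_p\) are simple, and they are \(0\), \(\infty\) and the points of \(\gamma^{-1}(c)\). This proves (C1). The involution \(\tau\) exchanges \((0,q)\) and \((\infty,q)\), and it fixes the remaining points of \(Z_p\) by \eqref{geiserfixed}.

Condition (C2) holds at \(0\) and \(\infty\) because \(R_0\) and \(R_2\) are smooth. For the other roots, substitute \(c=\gamma(x)\) in \(\det Q_x\). The resulting rational function of \(x\) is not identically zero, since \(Q_x = -2xR_1\) at a point with \(\gamma(x)=-1\). A general fiber \(\gamma^{-1}(c)\) avoids its zeros.
\end{proof}

\begin{proposition}
\label{even}
For every \(e \geq 2\) there are a nondegenerate triple, a center curve \(p\) of degree \(e\), and a point \(r \in Z_p\), all defined over \(\Q\), such that:
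\begin{enumerate}
\item \(\tau\) fixes every point of \(Z_p \setminus \set{r}\);
\item \(\tau(r)\) does not belong to \(Z_p\) and is fixed by \(\sigma_p\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(Y' \subset \P^1 \times \P^2\) be the graph of the pencil of conics through four general points. An exceptional curve, and a general line through one of the points, are sections with squares \(-1\) and \(0\). Their degrees over \(\P^2\) are \(0\) and \(1\). By Lemma~\ref{sections}, there is a section \(p\) of any degree \(e \geq 2\). Its image is a plane curve of degree \(e\), so (C3) holds.

Choose general members \(Q_0\) and \(Q_1\) of the pencil, and take the coordinate \(x\) for which
\begin{equation}
\label{pencil}
Q_0(p(x))+xQ_1(p(x))=0.
\end{equation}
Put \(q=p(0)\) and \(q'=p(\infty)\). Then \(Q_0\) is smooth and \(q\) is not a base point of the pencil. Thus \(Q_0(q)=Q_1(q')=0\) and \(Q_1(q) \neq 0\), and in particular \(q \neq q'\). Let \(Q_2\) be a general element of the \(4\)-dimensional vector space
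\[
W = \set{Q : Q(q,q)=Q(q,q')=0}.
\]
The only common zero of \(W\) is \(q\), so \(Q_0,Q_1,Q_2\) have no common zero. As \(Q_2\) varies, the surfaces \(Y\) move in a linear system whose base locus consists of the fiber over \(0\) and the point \((\infty,q)\). Since the conics \(Q_0\) and \(Q_2\) are smooth, \(Y\) is smooth there. By Bertini's theorem the triple is nondegenerate.

By \eqref{pencil} we have \(\Delta_p = xG\), where \(G = Q_1(p)+xQ_2(p)\) has degree \(2e+1\). As \(Q_2\) varies, the forms \(G\) span a linear system without base points. Indeed, \(G(0)=Q_1(q)\) and \(G(\infty) = Q_2(q')\), and at any other \(x\) either \(p(x) \neq q\) or \(G(x)=Q_1(q)\). So a general \(G\) has simple roots, different from \(0\) and \(\infty\). This proves (C1).

For (C2), fix \(x \neq 0,\infty\). The set of \(Q_2 \in W\) with \(G(x)=0\) is empty or an affine space of dimension \(3\). In the second case the corresponding forms \(Q_x\) all take the value \(2xQ_1(q) \neq 0\) at \(q\), so they are dense in a \(\P^3\) of conics. A linear system of singular conics has a fixed singular point or a fixed line, and so has dimension at most \(2\). The conditions \(G(x)=\det Q_x=0\) therefore have codimension at least \(2\) in \(W\). Letting \(x\) vary, we see that a general \(Q_2\) satisfies them for no \(x \neq 0,\infty\). Together with the smoothness of \(Q_0\), this proves (C2).

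Take \(r=(0,q)\). The other points of \(Z_p\) satisfy \eqref{pencil} and \(G=0\), so \(\tau\) fixes them by \eqref{geiserfixed}. Finally \(\tau(r) = (\infty,q)\). We have \(\Delta_p(\infty) \neq 0\) and \(Q_\infty(p(\infty),q) = Q_2(q',q)=0\), so this point lies outside \(Z_p\) and is fixed by \(\sigma_p\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for \(N \geq 13\)]
For \(N=13\), take \(X\), \(\sigma\) and \(\sigma'\) from the proof of Theorem~\ref{explicit}, with \(e=2\).

For odd \(N = 2e+9 \geq 15\), take \(X=Y_p\) from Proposition~\ref{odd}. Both \(\sigma=\sigma_p\) and \(\tau\) lift to \(X\), and we put \(\sigma' = \tau\sigma\tau\). The fixed classes of \(\sigma\) and \(\sigma'\) are spanned by \(K_X,F\) and by \(K_X,2h-F\).

For even \(N=2e+10 \geq 14\), take \(p\) and \(r\) from Proposition~\ref{even}, and let \(X\) be the blow-up of \(Y\) at \(Z_p \cup \set{\tau(r)}\). Again \(\sigma=\sigma_p\) and \(\tau\) lift, and we put \(\sigma'=\tau\sigma\tau\). The fixed classes are now spanned by \(K_X,F,E_{\tau(r)}\) and by \(K_X,2h-F,E_r\), where \(E_z\) denotes the exceptional curve over \(z\). The five classes \(K_X,F,h,E_r,E_{\tau(r)}\) are independent.

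In each case only multiples of \(K_X\) are fixed by both involutions. The class \(-K_X\) pushes forward to \(-K_{Y_p}\), so it is not pseudoeffective by Lemma~\ref{notpsef}. By Lemma~\ref{dihedral}, \(\phi=\sigma \circ \sigma'\) has positive entropy and no periodic curves. Lemma~\ref{traces} gives \(t(\sigma)=t(\sigma')=2e+6=d(N)\), and Proposition~\ref{deform} provides the family.
\end{proof}

\section{Examples with ten, eleven and twelve points}

In the three remaining cases \(d(N)=8\), and we use two conjugate Bertini involutions. The conjugating map is built from translations along Halphen pencils, for which we refer to \cite[\S 2]{cd}. As in Lesieutre's examples over \(\overline{\mathbb F}_p\)~\cite{lesieutre}, we pass to iterates so that each map fixes the points blown up for the others.

Let \(S\) be a del Pezzo surface of degree \(1\), written as \(w^2=f(s,t,x)\), where \(s,t,x,w\) have weights \(1,1,2,3\). Such an equation defines a del Pezzo surface whenever \(x^3\) occurs in \(f\) and the curve \(f=0\) in the quadric cone \(\P(1,1,2)\) is smooth. The Bertini involution \(\beta\) is \(w \mapsto -w\). Let \(O\) be the base point of \(\abs{-K_S}\). Fix a \((-1)\)-curve \(D\) and put \(\alpha = D+K_S\), so that \(\alpha \cdot K_S=0\).

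Let \(y\) be a point of the curve \(w=0\) which lies on a smooth \(C \in \abs{-K_S}\). It is a point of order \(2\) on \((C,O)\). The members of \(\abs{-2K_S}\) singular at \(y\) are the preimages of the plane sections of the cone tangent to \(f=0\) at \(y\). They define a relatively minimal genus \(1\) fibration of \(\Bl_y S\), with double fiber \(2C\). Every other fiber is birational to a reduced double cover of a smooth conic, and so has at most two components.

Translation by \(\alpha\) on the generic fiber extends to an automorphism \(g\) of \(\Bl_y S\). Since \(\beta\) preserves the generic fiber and acts by \(-1\) on its Jacobian, we have \(\beta g \beta = g^{-1}\).

\begin{lemma}
\label{twist}
With this notation:
\begin{enumerate}
\item If \(2\alpha\vert_C\) is neither trivial nor \(\cO_C(y-O)\), then \(g\) has infinite order.
\item Let \(\Gamma\) be the reduced fiber through a point \(z\). If \(z\) is a singular point of \(\Gamma\), or if \(\Gamma\) is smooth and \(\alpha\vert_\Gamma\) is torsion, then \(z\) is \(g\)-periodic.
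\end{enumerate}
\end{lemma}

\begin{proof}
If \(g\) has finite order, then a nonzero multiple of \(\alpha\) is equivalent to a divisor supported in fibers. Choose one component \(R_k\) of each reducible fiber. These are disjoint \((-2)\)-curves, and \(2\alpha+\sum_k (\alpha \cdot R_k)R_k\) is orthogonal to every fiber component. By Zariski's lemma it is a multiple of \(C\), and the multiple is integral because \(C\) meets the exceptional curve once. Now restrict to \(C\), which misses the \(R_k\) and has normal bundle \(\cO_C(O-y)\) of order \(2\). This proves (1).

For (2), note that \(g\) permutes the finitely many singular points of \(\Gamma\), and acts on a smooth fiber as translation by \(\alpha\vert_\Gamma\). If \(\Gamma=C\), make a local base change of degree \(2\) and normalize. The result is a smooth family whose central fiber is an \'etale double cover of \(C\). On that fiber the lift of \(g\) is translation by the pullback of \(\alpha\vert_C\), which again has finite order.
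\end{proof}

Now take \(r \geq 2\) distinct points \(y_1,\ldots,y_r\) of this kind, with translations \(g_1,\ldots,g_r\). Let \(X\) be the blow-up of \(S\) at all of them, with exceptional curves \(E_i\). The classes \(e_i=-K_S-E_i\) are nef, isotropic and orthogonal to \(K_X\), and \(e_i \cdot e_k=1\) for \(i \neq k\).

\begin{proposition}
\label{bertinipair}
Suppose that:
\begin{enumerate}
\item[(H1)] each \(g_i\) has infinite order, and \(y_k\) is \(g_i\)-periodic for all \(k \neq i\);
\item[(H2)] no irreducible curve on \(X\) is orthogonal to all of the \(e_i\).
\end{enumerate}
Then there is an automorphism \(\gamma\) of \(X\), a product of powers of the \(g_i\), such that \((\gamma\beta\gamma^{-1}) \circ \beta\) has positive entropy and no periodic curves.
\end{proposition}

\begin{proof}
After replacing \(g_i\) by a power, we may assume that it lifts to \(X\) and preserves \(E_k\) for \(k \neq i\). Let automorphisms act on \(N^1(X)\) by pushforward. Since \(X\) has no vector fields, \(g_i\) acts with infinite order. It fixes \(e_i\), so it is a parabolic isometry and grows quadratically (see~\cite{cantat}): there is a constant \(c_i>0\) such that
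\begin{equation}
\label{parabolic}
n^{-2} g_i^n(v) \longrightarrow c_i\,(v \cdot e_i)\, e_i \qquad \text{for all } v \in N^1(X).
\end{equation}
Put \(\gamma = g_1^n \cdots g_r^n\) and \(\phi = \gamma\beta\gamma^{-1}\beta\). Using \(\beta g_i \beta = g_i^{-1}\), we get
\[
\phi = g_1^n \cdots g_{r-1}^n\, g_r^{2n}\, g_{r-1}^n \cdots g_1^n.
\]
The conjugate \(\psi = g_1^{-n} \phi g_1^n\) is a word which begins with a power of \(g_2\) and ends with \(g_1^{2n}\). Its exponents are \(n\) or \(2n\), and adjacent indices differ. By \eqref{parabolic}, a positive multiple of \(\psi\) converges as \(n \to \infty\) to the map \(v \mapsto (v \cdot e_1)e_2\), which has rank \(1\) and trace \(1\). For large \(n\), therefore, \(\psi\) has positive entropy, and the ray of its expanded nef class \(\xi\) tends to the ray of \(e_2\).

The class \(\theta = g_1^n(\xi)\) is expanded by \(\phi\). Put \(\theta_i = (g_1^n \cdots g_{i-1}^n)^{-1}(\theta)\). Then \(\theta_1 = g_1^n(\xi)\). For \(i \geq 2\), since \(\xi\) is proportional to \(\psi(\xi)\), the class \(\theta_i\) is a positive multiple of the image of \(\xi\) under the final segment of the word \(\psi\) that starts with its first power of \(g_i\). In either case \eqref{parabolic} shows that the ray of \(\theta_i\) tends to that of \(e_i\). Since \(e_i \cdot E_i=1\) and \(g_1,\ldots,g_{i-1}\) preserve \(E_i\), we obtain for large \(n\) that
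\[
\theta \cdot E_i = \theta_i \cdot E_i>0 \qquad \text{for all } i.
\]

As \(\beta\phi\beta=\phi^{-1}\), the class \(\beta(\theta)\) is contracted by \(\phi\), and every periodic curve is orthogonal to \(A = \theta+\beta(\theta)\). The \(\beta\)-invariant classes are spanned by \(K_S\) and the \(E_i\), and those orthogonal to \(K_X\) are spanned by the \(e_i\). Hence \(A = \sum a_i e_i\), with \(a_i = A \cdot E_i = 2\theta \cdot E_i>0\). By (H2), no curve is orthogonal to \(A\).
\end{proof}

A curve violating (H2) is not one of the \(E_i\). So it comes from a curve on \(S\) of some anticanonical degree \(\delta>0\), which has multiplicity \(\delta\) at every \(y_i\) and lies in a fiber of the fibration attached to \(y_1\). This is easy to exclude in the examples.

\begin{proof}[Proof of Theorem~\ref{main} for \(N=11\) and \(N=12\)]
For a general \(c \in \Q\), take
\[
f = x^3+49(s^2+t^2)x^2+(504s^4+cs^2t^2+504t^4)x+1296(s^3+t^3)^2,
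\]
and let \(D\) be the curve \(x=0\), \(w=36(s^3+t^3)\). The anticanonical curves \(t=0\) and \(s=0\) are both given by
\[
w^2 = x^3+(7x+36)^2 = (x+4)(x+9)(x+36).
\]
As \(c\) varies, the curves \(f=0\) form a pencil with base points on \(stx=0\). At these points \(\partial f/\partial x \neq 0\) for general \(c\), so \(S\) is a del Pezzo surface by Bertini's theorem. The curve \(D\) meets each of the two anticanonical curves at the flex \((0,36)\), so \(\alpha\) has order \(3\) on both.

In the coordinates \((s,t,x)\), let
\[
y_1 = (1,0,-4), \quad y_2=(0,1,-4), \quad y_3=(1,0,-9), \quad y_4=(0,1,-9),
\]
and use the first \(r=N-8\) of these points. By Lemma~\ref{twist}(1), each \(g_i\) has infinite order. If \(y_i\) and \(y_k\) lie on the same anticanonical curve, then \(y_k\) is on the double fiber for \(y_i\), where \(\alpha\) is torsion. Otherwise the two points are \((1,0,a)\) and \((0,1,b)\). The sextic \(f(s,t,as^2+bt^2)\) is divisible by \(s^2t^2\), so the member \(x=as^2+bt^2\) of \(\abs{-2K_S}\) is singular at both points. In either case Lemma~\ref{twist}(2) applies, which proves (H1). Condition (H2) holds because \(y_3\) lies on the double fiber for \(y_1\) and \(y_2\) does not.

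The automorphism given by Proposition~\ref{bertinipair} is defined over \(\Q\). By Lemma~\ref{traces} it is a product of two involutions of trace \(8\), and Proposition~\ref{deform} provides the family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for \(N=10\)]
Put \(U=x-st\) and \(V=x+st\), and let
\[
\rho = tV-sU, \qquad P = UV+t^2V+s^2U, \qquad f = \rho^2+LP,
\]
where \(L\) is a general form of weight \(2\) over \(\Q\). The discriminant of \(P\) in \(x\) is \((s^2+2st-t^2)^2+4s^2t^2\), which has distinct roots, so the curve \(P=0\) is smooth and irreducible. As \(L\) varies, the base locus of the curves \(f=0\) is the finite set \(\rho=P=0\), where \(df = L\,dP \neq 0\). Hence \(S\) is a del Pezzo surface. Let \(D\) be the curve \(L=0\), \(w=\rho\), and take \(y_1=(1,0,0)\) and \(y_2=(0,1,0)\).

The anticanonical curve \(C\) through either \(y_i\) has the form
\[
w^2 = x^2+L\,x(x+1),
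\]
where \(L\) restricts to a general linear polynomial in \(x\), and \(\rho\) restricts to \(\pm x\). This cubic is smooth. The point \(D \cap C\) has \(w \neq 0\), so \(2\alpha\vert_C\) is nontrivial. The relation \(2\alpha\vert_C = \cO_C(y_i-O)\) would mean that the line through \(y_i\) and \(D \cap C\) is tangent at the latter point. But this line is \(w=\rho\), which meets \(C\) at the three distinct points \(x=0\), \(x=-1\) and \(L=0\). By Lemma~\ref{twist}(1), both \(g_i\) have infinite order.

On \(U=0\) we have \(f = t^2 \cdot 2st(2st+L)\). This member of \(\abs{-2K_S}\) is singular at \(y_1\) and passes through \(y_2\). With \(w'=w/t\), its strict transform on \(\Bl_{y_1}S\) is the smooth fiber
\[
\Gamma : \quad w'^2 = 2st(2st+L).
\]
The curve \(D\) meets \(\Gamma\) at the two points where \(L=0\) and \(w'=2st\). The identity
\[
(4st+L-2w')(4st+L+2w') = L^2
\]
shows that the first factor, a section of \(-2K_S\vert_\Gamma\), has divisor \(2D\vert_\Gamma\). So \(2\alpha\vert_\Gamma\) is trivial, and \(y_2\) is \(g_1\)-periodic. On \(V=0\) we have \(f = s^2 \cdot 2st(2st-L)\). The same computation, with \(w'=w/s\) and \(-L\) in place of \(L\), shows that \(y_1\) is \(g_2\)-periodic. This proves (H1).

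A curve violating (H2) would have to be \(\Gamma\), which has anticanonical degree \(2\) but multiplicity \(1\) at \(y_2\). So (H2) holds too, and we conclude as before from Proposition~\ref{bertinipair}, Lemma~\ref{traces} and Proposition~\ref{deform}.
\end{proof}

Let \(\mu(N)\) be the largest dimension of a family of positive entropy automorphisms without periodic curves on blow-ups of \(\P^2\) at \(N\) points. We have shown that \(d(N) \leq \mu(N) \leq 2N-8\), and we have no better upper bound. The lower bound is not always exact: Theorem~\ref{explicit} gives \(\mu(13) \geq 11\), while \(d(13)=10\).

\begin{question}
\label{q}
Is \(\mu(N)-N\) bounded above? Is \(\mu(N)=d(N)\) for all large \(N\)?
\end{question}

\end{document}
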